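# Sharp four-ball genus bounds for topologically slice knots with vanishing ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hom and Wu showed that $\nu^+$ can compute the four-ball genus while exceeding $\tau$ by an arbitrarily large amount. We show that this happens even for topologically slice knots with $\varepsilon=0$. More generally, every pair $0\le\tau<\nu^+=g_4$ is realized by a topologically slice knot that is $\varepsilon$-equivalent to a two-strand torus knot. The key step is the construction of a knot with $\varepsilon=0$ and $\Upsilon\not\equiv0$, whose existence was left open by Ozsváth, Stipsicz and Szabó.

## 1. Introduction

### Previous results

Hom and Wu [HW] proved that $\tau\le\nu\le\nu^+\le g_4$. Their main theorem gives, for each $p>0$, a knot with $\tau\geq0$ and $\tau+p\le\nu^+=g_4$. Wu [Wu] and Sato [Sa] extended this by showing that the equality $\nu^+=g_4$ passes to positive cables. See [PWY] for a recent account of knots satisfying this equality. Unbounded gaps between $\tau$ and $\nu^+$ for topologically slice knots follow from the computations of $\Upsilon$ in [OSS].

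The Hom–Wu knots have $\varepsilon=-1$, so their nonsliceness is already visible in the knot Floer complex modulo $UV$. To my knowledge, no knot with $\varepsilon=0$ and $\nu^+>0$ was previously known. Ozsváth, Stipsicz and Szabó gave an abstract complex with $\varepsilon=0$ and $\Upsilon\not\equiv0$ [OSS, Proposition 9.4], leaving open whether a knot can have these properties; see also [H4, §5]. Hanselman, Kutluhan and Lidman [HKuL] proved that no knot realizes that particular complex. Knots with the opposite behavior, $\Upsilon\equiv0$ and $\varepsilon\ne0$, were found by Hom [H3] and Wang [Wa].

### New results

Knots $K$ and $J$ are *$\varepsilon$-equivalent* if $\varepsilon(K\#-J)=0$.

**Theorem A.** *For all integers $m\ge0$ and $p\ge1$ there is a topologically slice knot $K$, $\varepsilon$-equivalent to $T_{2,2m+1}$, with*
$$\tau(K)=\nu(K)=m,\qquad \nu^+(K)=g_4(K)=m+p .$$
*In particular, for every $p\geq 1$ there is a topologically slice knot with $\varepsilon=0$ and $\nu^+=g_4=p$.*

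When $m=0$, every invariant of $\varepsilon$-equivalence takes the same value on $K$ as on the unknot $O$. This includes $\tau$, $\nu$, the homomorphisms $\varphi_j$ of [DHST], and $\tau$ of every satellite of $K$ [H2]. Thus $\nu^+$ is sharp, and arbitrarily better than all of these invariants at once.

Theorem A is deduced from a single example.

**Theorem B.** *There is a topologically slice knot $L$ with*
$$\varepsilon(L)=0,\qquad \Upsilon_L(125/128)\le-1/32,\qquad \nu^+(L)=g_4(L)=1 .$$

**Corollary C.** *The group of smooth concordance classes of topologically slice knots with $\varepsilon=0$ has a $\mathbb Z^\infty$ direct summand on which $\Upsilon$ is injective. The invariant $V_0$ is unbounded on this group.*

### The idea

The order on $\varepsilon$-classes compares staircases lexicographically, whereas $\Upsilon$ compares their average slopes. We construct knots $A$ and $B$ whose standard complexes begin with steps of lengths $17,67$ and $16,48,64$, respectively. Adding $B$ to $A$ does not change the ends of the standard complex. However, the average $42\frac23$ exceeds the average $42$, and $\Upsilon$ detects this. The difference of the cables $K_{2,4\tau(K)+1}$ and $K_{2,4\tau(K)-1}$ isolates the ends, and it turns this discrepancy into the knot $L$.

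Concatenation formulas for staircases appear in [HHN] and [HP]. Cancelling outer steps by subtracting L-space knots is used in [H3]. For L-space companions, Tange [Ta] observed that $\Upsilon$ of a cable loses the extreme generators of the companion in the cabling range used here.

## 2. Background

### 2.1. Local equivalence

Let $R=\mathbb F_2[U,V]$, with $U$ and $V$ in bigradings $(-2,0)$ and $(0,-2)$. We consider finitely generated free bigraded complexes $C$ with $U^{-1}C\simeq U^{-1}R$ and $V^{-1}C\simeq V^{-1}R$. The knot Floer complex $C(K)$ is an example.

A *local map* is a bigrading-preserving chain map that becomes a quasi-isomorphism after inverting $UV$. Write $C\to C'$ if one exists. Identifying complexes with local maps in both directions gives an abelian group $\mathcal G$ under tensor product, with classes $[C]$. The relation $\to$ is compatible with addition.

For knots, $K\to J$ is equivalent to $\nu^+(J\#-K)=0$. The class $[K]$ determines $V_s$, $\nu^+$ and $\Upsilon$ [H4]. By [Sa, §1.2],
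$$K\to J\quad\Longrightarrow\quad \Upsilon_K\le\Upsilon_J\ \text{ and }\ P(K)\to P(J)\text{ for every pattern }P. \tag{1}$$

For $s\in\mathbb Z$, $V_s(K)$ is the least $c$ for which $H_*(C(K))$ has a nontorsion class in bigrading $(-2c,-2c-2s)$. We use the standard facts $V_{-s}=V_s+s$, $\Upsilon_K(2-t)=\Upsilon_K(t)$, and
$$V_{s+s'}(K\#K')\le V_s(K)+V_{s'}(K'),\qquad \Upsilon_K(t)\ge-2V_s(K)-st. \tag{2}$$
The first inequality follows by tensoring cycles. The second follows by evaluating the $t$-filtration on a cycle realizing $V_s$.

Let $D$ be the positive untwisted Whitehead double of $T_{2,3}$. It has genus one and is topologically slice by Freedman's theorem. Moreover $[D]=[T_{2,3}]$ [HKiL, Proposition 6.1].

### 2.2. Words and staircases

A *word* is an expression $w=a^{\alpha_1}b^{\beta_1}\cdots a^{\alpha_r}b^{\beta_r}$ with nonzero integer exponents. Its *steps* are the factors $a^{\alpha_i}b^{\beta_i}$. Its *reflection* $\bar w$ is obtained by reversing the order and interchanging $a$ and $b$. We call $w$ *symmetric* if $w=\bar w$, and *positive* if all its exponents are positive.

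A positive word defines a staircase complex $C(w)$, with generators $z_0,f_1,z_1,\dots,f_r,z_r$ and
$$\partial f_i=U^{\alpha_i}z_{i-1}+V^{\beta_i}z_i .$$
This is a free resolution of the ideal $I(w)\subset R$ generated by the monomials
$$z_i=U^{\alpha_1+\dots+\alpha_i}V^{\beta_{i+1}+\dots+\beta_r}.$$
Write $[w]=[C(w)]$.

Suppose $w$ is positive and symmetric, with $2g$ letters. Let $c_w(\ell)$ be the number of $a$'s among its first $\ell$ letters. For $0\le\ell\le2g$,
$$U^cV^{g-\ell+c}\in I(w)\iff c\ge c_w(\ell).$$
Consequently
$$V_{g-\ell}=c_w(\ell),\qquad \Upsilon(t)=\max_{0\le \ell\le 2g}\bigl(-2c_w(\ell)-(g-\ell)t\bigr). \tag{3}$$
The maximum occurs at $\ell=0$ or at the end of a step.

If $K$ is an L-space knot, write $\Delta_K(t)/(1-t)=\sum_{i\in\Gamma_K}t^i$, normalizing $\Delta_K(0)=1$. Then $C(K)$ is the staircase whose letter in position $i=0,\dots,2g-1$ is $a$ exactly when $i\in\Gamma_K$ [OS]. If $q/p\ge2g-1$, the positive cable $K_{p,q}$ is again an L-space knot [He], and
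$$\Gamma_{K_{p,q}}=p\Gamma_K+\{0,q,\dots,(p-1)q\}.$$
We write $T_{r,s;p,q}$ for $(T_{r,s})_{p,q}$.

### 2.3. Standard complexes

Over $R/(UV)$, every word defines a complex $C(w)$. Use the arrows of the staircase, with lengths $|\alpha_i|$ and $|\beta_i|$, and reverse each arrow whose exponent is negative. The $U$-arrows are called *horizontal* and the $V$-arrows *vertical*. This is the standard complex $C(\alpha_1,-\beta_1,\dots,\alpha_r,-\beta_r)$ of [DHST]. Reflection interchanges $U$ and $V$.

Reduction modulo $UV$ gives a homomorphism from $\mathcal G$ to the local equivalence group of [DHST], whose classes we denote by $[\,\cdot\,]_\varepsilon$. We use three results from that paper.

**(S1)** Every class is represented by a unique word. Its standard complex is a direct summand, up to homotopy, of every complex in the class.

**(S2)** The group is a totally ordered abelian group. Its order is the lexicographic order on the sequences $(\alpha_1,-\beta_1,\dots)$, padded with zeros, where entries are ordered by
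$$-1\prec-2\prec\cdots\prec0\prec\cdots\prec2\prec1 .$$

**(S3)** The word $w_K$ of a knot is symmetric, and its exponents sum to $2\tau(K)$. It is empty exactly when $\varepsilon(K)=0$.

We also need an elementary restriction.

**(S4)** In $w_K$, an exponent $1$ is never adjacent to an exponent $-1$.

To see this, let $\Phi$ and $\Psi$ be the coefficients of $U$ and $V$ in the differential of a reduced model of $C(K)$. The $UV$-coefficient of $\partial^2=0$ gives $\Phi\Psi=\Psi\Phi$, and this identity passes to the standard summand. Adjacent exponents $1,-1$ would give two composable arrows of length one. In a standard complex no other pair of arrows can cancel their composite.

### 2.4. Cabling formulas

**The invariants $V_i$.** For odd $q>0$ and $0\le i\le q$, Wu's formula is
$$V_i(K_{2,q})=V_i(T_{2,q})+\max\bigl\{V_{\lfloor r/2\rfloor}(K),\,V_{\lfloor (q+1-r)/2\rfloor}(K)\bigr\}, \tag{4}$$
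where $0\le r<q$ and $r\equiv i-(q-1)/2 \pmod q$. It follows by subtracting the two correction-term identities in [Wu, §4]. (Lemma 5.1 of the arXiv version misprints an extra factor of $2$.)

**The invariant $\Upsilon$.** Chen [Ch] proved that
$$\Upsilon_{K_{p,q}}(t)\le\Upsilon_K(pt)-\tfrac12(p-1)(q-1)t\qquad(0\le t\le2/p). \tag{5}$$

**Standard complexes.** Put
$$K^\pm=K_{2,\,4\tau(K)\pm1},$$
and let $\psi$ be the free group endomorphism $a\mapsto ab$, $b\mapsto b^2$. If the first exponent of $w_K$ is positive, the Hanselman–Watson cabling theorem [HaW, Theorem 1] gives
$$w_{K^\pm}=u^\pm\,\overline{u^\pm},\qquad\text{where }\ u^+=\psi(w_K),\quad u^-=\psi(w_K)\,b^{-1}. \tag{6}$$

Here is the translation from curves to words. The standard complex corresponds to the distinguished immersed curve of $K$. Reading along that curve, record $a$ or $b$ whenever it moves downward past a peg on the right or left, respectively. Record inverses for upward moves. The result is $w_K$.

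For the $(2,q)$-cable, the theorem places two copies of the curve side by side, stretches both vertically by $2$, and lowers the right copy by $q$. It then joins the copies and slides the pegs horizontally onto one line.

The left copy passes each right-column peg on its left, so it reads $\psi(w_K)$ and ends at height $-2\tau-\frac12$. The right copy reads the image of $w_K$ under $a\mapsto a^2$, $b\mapsto ab$, which is $\overline{\psi(w_K)}$. It begins at height $2\tau-q+\frac12$. The joining arc therefore reads the empty word when $q=4\tau+1$, and $b^{-1}a^{-1}$ when $q=4\tau-1$. This is (6). For the trefoil it gives the familiar words $ab^3a^3b$ and $ab^2a^2b$.

## 3. Three lemmas

Suppose the last exponent of $x$ and the first exponent of $y$ are positive. Then the last generator $x_*$ of $C(x)$ and the first generator $y_0$ of $C(y)$ are cycles. Hence
$$C(xy)\cong C(x)\otimes y_0+x_*\otimes C(y)\ \subset\ C(x)\otimes C(y) \tag{7}$$
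is a subcomplex, and its inclusion is local. A grading-preserving chain retraction onto this subcomplex shows that the class of $xy$ is the sum of the classes of $x$ and $y$.

**Lemma 1.** *Let $x,y$ be positive words, where $x$ has $r$ steps. Suppose that, for each $l\le r$, every block of $l$ consecutive steps of $xy$ ending in $y$ has at least as many $a$'s, and at most as many $b$'s, as the last $l$ steps of $x$. Then $[xy]=[x]+[y]$ in $\mathcal G$.*

*Proof.* Let $x_i,y_j,z_k$ be the monomial generators of $I(x),I(y),I(xy)$. Then $z_i=x_iy_0$ and $z_{r+j}=x_ry_j$. The hypothesis says that $z_{r+j-l}$ divides $x_{r-l}y_j$. Thus $I(x)I(y)=I(xy)$. The multiplication map $C(x)\otimes C(y)\to I(xy)$ lifts to the free resolution $C(xy)$, giving a local map. The inclusion (7) gives a local map in the other direction. ∎

Write $\langle x\rangle=[x]+[\bar x]$. If $w$ is symmetric and the pair $(x,w\bar x)$ satisfies the hypothesis of Lemma 1, then so does $(x,w)$. Applying the lemma to both pairs and reflecting gives
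$$[xw\bar x]=\langle x\rangle+[w]. \tag{8}$$
In particular, (8) holds for $x=ab^d$ when all exponents of $w$ are at most $d$.

**Lemma 2.** *Suppose all $a$-exponents of $u$ are $\pm1$, and its last exponent is $\beta\ge2$. Then $[u\bar u]_\varepsilon=[u]_\varepsilon+[\bar u]_\varepsilon$.*

*Proof.* Let $e,x_*$ be the last two generators of $C(u)$, and let $y_0,f$ be the first two of $C(\bar u)$. Let $h$ send the target of each horizontal arrow of $C(u)$ to its source, and all other generators to zero. Define $h'$ similarly using the vertical arrows of $C(\bar u)$.

Define $\rho$ as the sum of the coordinate projection onto (7) and the two maps
$$\xi\otimes f\mapsto U^{\beta-1}h(\xi)\otimes y_0,\qquad e\otimes\eta\mapsto V^{\beta-1}x_*\otimes h'(\eta),$$
each extended by zero on the other basis tensors. Over $R/(UV)$, it suffices to check the chain map equation modulo $V$ and modulo $U$.

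Modulo $V$, the bases split the complexes as $C(u)=\operatorname{span}(x_*)\oplus C'$ and $C(\bar u)=\operatorname{span}(y_0,f)\oplus C''$. The map $\rho$ is the identity on $x_*\otimes C(\bar u)$ and zero on $C'\otimes C''$. On $C'\otimes\operatorname{span}(y_0,f)$, the chain map equation follows from $\partial h+h\partial=U$ on $C'$. The check modulo $U$ is symmetric. So $\rho$ is a chain retraction. ∎

Say that $\Upsilon_K(t)$ is *attained at $s$* if $\Upsilon_K(t)=-2V_s(K)-st$. By symmetry, $\Upsilon_K(2-t)$ is then attained at $-s$. If $\Upsilon_K(t)$ and $\Upsilon_{K'}(t)$ are attained at $s$ and $s'$, then (2) shows that $\Upsilon_{K\#K'}(t)$ is attained at $s+s'$.

**Lemma 3.** *Let $0\le t\le1$. Suppose $\Upsilon_K(2t)$ is attained at $s$, and $q$ is odd with $4|s|\le q-1$. Then*
$$\Upsilon_{K_{2,q}}(t)=\Upsilon_K(2t)-\tfrac12(q-1)t,$$
*and this value is attained at $i=2s+(q-1)/2$.*

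*Proof.* Apply (4), recalling that $V_k$ is nonincreasing in $k$. If $s\ge0$, then $r=2s$, $V_i(T_{2,q})=0$, and the maximum is $V_s(K)$. If $s<0$, then $r=q+2s$, $V_i(T_{2,q})=|s|$, and the maximum is $V_{|s|}(K)$. In both cases $V_i(K_{2,q})=V_s(K)$. The lower bound (2) now equals the upper bound (5). ∎

## 4. A cabling difference that depends only on the ends

Put
$$v=ab^{16}\cdot ab^{66}\cdot ab^{16}\cdot ab^{16}\cdot ab^{49}.$$
Call a knot $K$ *admissible* if the first five steps of $w_K$ are those of $v$, and $w_K$ has exactly one $a$-exponent of absolute value greater than $63$.

**Proposition 4.** *The class $[K^+]_\varepsilon-[K^-]_\varepsilon$ is the same for all admissible knots $K$.*

*Proof.* By symmetry, $w_K=w'\cdot a^{66}b\,a^{16}b$, where $w'$ ends in $a^{49}b\,a^{16}b\,a^{16}b$. All $a$-exponents of $w'$ have absolute value at most $63$. In (6) we have $u^\pm=xy^\pm$, where
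$$x=\psi(w'),\qquad y^+=(ab)^{65}ab^3(ab)^{15}ab^3,\qquad y^-=(ab)^{65}ab^3(ab)^{15}ab^2 .$$
Fix $y\in\{y^+,y^-\}$. We will construct a chain retraction $C(x)\otimes C(y)\to C(xy)$ over $R/(UV)$.

**Step 1: the shape of $xy$.** Consider consecutive factors $a^\alpha b^\beta a^{\alpha'}$ of $w_K$. After applying $\psi$, the $b$-exponent separating the two groups of $a$-letters is
$$2\beta+\mathbf 1_{\alpha>0}-\mathbf 1_{\alpha'<0}.$$
This is nonzero, so all $a$-exponents of $xy$ are $\pm1$. It has absolute value one only if it produces $ab^{-1}a$ or $a^{-1}ba^{-1}$. Both are excluded by (S4), applied to $K^\pm$. Therefore:

* $C(x)$ has at most $62$ consecutive vertical arrows of length one.
* By (S4) again, whenever two arrows of $C(xy)$ are composable, the vertical one has length at least two.

The word $x$ ends in the $33$ steps $ab^3(ab)^{15}ab^3(ab)^{15}ab^3$. Number these steps $-32,\dots,0$, and number the steps of $y$ by $1,\dots,82$. The corresponding generators satisfy
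$$\partial f_i=Uz_{i-1}+V^{\beta_i}z_i\qquad(-32\le i\le82).$$
Here $\beta_{-32}=\beta_{-16}=\beta_0=\beta_{66}=3$, $\beta_{82}\in\{2,3\}$, and all other $\beta_i$ equal $1$. We regard $C(x)$ and $C(y)$ as the subcomplexes ending and starting at $z_0$, respectively.

**Step 2: a shift operator.** On $C(xy)$, write $\partial=U\pi+V\omega$. Here $\pi$ consists of the horizontal arrows with coefficient $1$, and $\omega$ assigns the coefficient $V^{l-1}$ to a vertical arrow of length $l$. Let $h$ reverse the horizontal arrows, as in Lemma 2, and set
$$\kappa=\omega h+h\omega .$$
We have $h^2=\omega^2=0$. The map $\eta=\pi h+h\pi$ fixes every generator except $z_{82}$. Hence
$$\partial h+h\partial=U+V\kappa\quad\text{on every generator except }z_{82}. \tag{9}$$

The map $\kappa$ commutes with $\omega$, and
$$[\pi,\kappa]=[[\pi,\omega],h]+[\omega,\eta].$$
By Step 1, $[\pi,\omega]$ is divisible by $V$. Also $[\omega,\eta]$ vanishes on every generator except $f_{82}$. Since $UV=0$, the map $\kappa$ commutes with $\partial$ on every generator except possibly $f_{82}$.

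Each application of $\kappa$ moves a generator by two places. It follows that $\kappa^j:C(x)\to C(xy)$ is a chain map for $0\le j\le65$.

For the numbered generators, within the range of indices,
$$\kappa z_i=V^{\beta_{i+1}-1}z_{i+1},\qquad \kappa f_i=V^{\beta_i-1}f_{i+1}. \tag{10}$$
Furthermore $\kappa^{65}=(\omega h)^{65}+(h\omega)^{65}$. A nonzero term is divisible by $V$ unless it traverses $65$ consecutive vertical arrows of length one. By Step 1 and $\beta_{-32}=3$,
$$V\text{ divides }\kappa^{65}\xi\quad\text{for every generator }\xi\text{ up to and including }z_{-33}. \tag{11}$$

**Step 3: continuing the shifts near $z_0$.** For $-33\le i\le0$ and $65\le j\le82$, put
$$d(i,j)=\sum_{l=i+1}^{i+j}\beta_l-\sum_{l=1}^{j}\beta_l .$$
We claim that $d(i,j)\ge0$ and $d(-33,j)>0$.

The case $i=0$ is immediate. If $i<0$, the first sum includes $\beta_0=3$, which suffices for $j\le81$. For $j=82$, it also includes $\beta_{66}$ if $i\ge-16$, and $\beta_{-16}$ if $i\le-17$. For $i=-33$, it includes $\beta_{-32}$, $\beta_{-16}$ and $\beta_0$. It is then at least $j+6$, while the second sum is at most $j+4$. This proves the claim.

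For $65\le j\le82$, define $\kappa_j:C(x)\to C(xy)$ by
$$\begin{aligned}\kappa_jz_i&=V^{d(i,j)}z_{i+j}&&(-32\le i\le0),\\ \kappa_jf_{i+1}&=V^{d(i,j)}f_{i+j+1}&&(-33\le i\le-1),\end{aligned}$$
and by zero on the other generators. This is a chain map because
$$d(i+1,j)+\beta_{i+1}=d(i,j)+\beta_{i+j+1}.$$
At $f_{-32}$ we also use $UV^{d(-33,j)}=0$. Equations (10) and (11) give, on $C(x)$,
$$U\kappa_{65}=U\kappa^{65},\qquad V\kappa\,\kappa_{j-1}=V^{\beta_j}\kappa_j\quad(66\le j\le82). \tag{12}$$

**Step 4: the retraction.** For $\xi\in C(x)$, set
$$\rho(\xi\otimes z_j)=\begin{cases}\kappa^j\xi,&0\le j\le65,\\ \kappa_j\xi,&66\le j\le82,\end{cases}\qquad
\rho(\xi\otimes f_j)=\begin{cases}h\kappa^{j-1}\xi,&1\le j\le65,\\ h\kappa_{j-1}\xi,&66\le j\le82.\end{cases}$$
The chain map equation holds on $\xi\otimes z_j$ by Steps 2 and 3. On $\xi\otimes f_j$ it reads
$$\partial\rho(\xi\otimes f_j)+\rho(\partial\xi\otimes f_j)=U\rho(\xi\otimes z_{j-1})+V^{\beta_j}\rho(\xi\otimes z_j).$$
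This follows from (9) for $j\le65$, and from (9) and (12) for $j\ge66$.

The formulas preserve bigradings. They also give $\rho(\xi\otimes z_0)=\xi$, $\rho(z_0\otimes z_j)=z_j$ and $\rho(z_0\otimes f_j)=f_j$. Thus $\rho$ is a chain retraction onto (7). Interchanging $U$ and $V$ gives a retraction for the reflected words.

Combining these retractions with (6) and Lemma 2, we obtain
$$[K^\pm]_\varepsilon=[x]_\varepsilon+[\bar x]_\varepsilon+[y^\pm]_\varepsilon+[\overline{y^\pm}]_\varepsilon .$$
The terms involving $x$ cancel in the difference, and $y^\pm$ do not depend on $K$. ∎

## 5. The topologically slice knot $B$

Let $\mathcal T\subset\mathcal G$ be the subgroup represented by topologically slice knots. By (1), and because satellite operations preserve topological concordance,
$$[K]\in\mathcal T\quad\Longrightarrow\quad[P(K)]\equiv[P(O)]\pmod{\mathcal T}\quad\text{for every pattern }P. \tag{13}$$

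**Lemma 5.** *The class of $w_0=a^2b^2ab^3\cdot a^2bab^2\cdot a^3ba^2b^2$ lies in $\mathcal T$.*

*Proof.* Let $Q$ be the one-bridge braid pattern given by the closure of the six-strand braid $\sigma_1\sigma_2(\sigma_1\cdots\sigma_5)^7$. A one-bridge braid satellite with winding number $p$ and twist number $q>0$ is an L-space knot whenever its companion $K$ is an L-space knot and $q/p\ge2g(K)-1$ [CH, Theorem 6.5]; see [GLV] for $K=O$. Here $p=6$ and $q=7$, so $Q(O)$ and $Q(T_{2,3})$ are L-space knots.

In the reduced Burau representation, $\sigma_1\sigma_2(\sigma_1\cdots\sigma_5)$ acts by the matrix $M$ given by
$$\begin{gathered}e_1\mapsto-t^2e_1-te_2,\qquad e_2\mapsto t^2e_1+te_2+e_3,\qquad e_3\mapsto e_4,\qquad e_4\mapsto e_5,\\ e_5\mapsto(t^6-t^5)e_1-t^4e_2-t^3e_3-t^2e_4-te_5 .\end{gathered}$$
Its characteristic polynomial is $\lambda^5+t^2\lambda^4+t^3\lambda^3+t^4\lambda^2+t^5\lambda+t^7$. The full twist acts by $t^6$, so
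$$\Delta_{Q(O)}(t)\,\frac{1-t^6}{1-t}=\det(1-t^6M)=1+t^8+t^{15}+t^{22}+t^{29}+t^{37}.$$
The satellite formula for the Alexander polynomial now gives
$$\Gamma_{Q(K)}=6\Gamma_K+\{0,8,15,22,29,37\}\qquad\text{for }K=O,\ T_{2,3}.$$

Define classes in $\mathcal G$ by
$$\begin{gathered}\mathsf T=[ab],\qquad \mathsf Y_d=\langle ab^d\rangle,\qquad \mathsf X=[a^2b^2],\qquad \mathsf G=\langle abab^3\rangle,\\ \mathsf H=[a^2bab^2],\qquad \mathsf H'=[aba^2b^2ab],\qquad \mathsf S=\langle a^2b^2ab^3\rangle .\end{gathered}$$
Lemma 1 gives $[T_{2,2k+1}]=k\mathsf T$, and (8) gives $[w_0]=\mathsf S+\mathsf H$.

All knots in the following table are L-space knots, and their words are read from $\Gamma_K$. The last column follows by applying (8) from the outside inward, with $x$ equal to $ab^d$, $a^2b^2$, $abab^3$ or $a^2b^2ab^3$. Only blocks of one or two steps need checking.

| Knot | Word | Class |
|---|---|---|
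| $T_{3,4}$ and $T_{2,3;2,3}$ | $ab^2\cdot a^2b$ | $\mathsf Y_2$ |
| $T_{2,3;2,5}$ | $ab^3\cdot a^3b$ | $\mathsf Y_3$ |
| $T_{3,5}$ | $ab^2\cdot ab\cdot a^2b$ | $\mathsf Y_2+\mathsf T$ |
| $T_{3,7}$ | $(ab^2)^2(a^2b)^2$ | $2\mathsf Y_2$ |
| $T_{3,8}$ | $(ab^2)^2\cdot ab\cdot(a^2b)^2$ | $2\mathsf Y_2+\mathsf T$ |
| $T_{4,5}$ | $ab^3\cdot a^2b^2\cdot a^3b$ | $\mathsf Y_3+\mathsf X$ |
| $T_{4,9}$ | $(ab^3)^2(a^2b^2)^2(a^3b)^2$ | $2\mathsf Y_3+2\mathsf X$ |
| $T_{2,3;3,5}$ | $ab^4\cdot a^2b^2\cdot a^4b$ | $\mathsf Y_4+\mathsf X$ |
| $T_{2,3;4,5}$ | $ab^4\cdot ab^2\cdot(ab)^2\cdot a^2b\cdot a^4b$ | $\mathsf Y_4+\mathsf Y_2+2\mathsf T$ |
| $T_{2,3;4,9}$ | $ab^7\cdot a^2b^2ab^3\cdot a^3ba^2b^2\cdot a^7b$ | $\mathsf Y_7+\mathsf S$ |
| $T_{2,3;3,7}$ | $ab^5\cdot a^2bab^2\cdot a^5b$ | $\mathsf Y_5+\mathsf H$ |
| $T_{2,3;3,8}$ | $ab^5\cdot aba^2b^2ab\cdot a^5b$ | $\mathsf Y_5+\mathsf H'$ |
| $T_{3,4;2,13}$ | $ab^5\cdot abab^3\cdot a^3bab\cdot a^5b$ | $\mathsf Y_5+\mathsf G$ |
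| $Q(O)$ | $ab^5\cdot abab^3\cdot aba^2b^2ab\cdot a^3bab\cdot a^5b$ | $\mathsf Y_5+\mathsf G+\mathsf H'$ |
| $Q(T_{2,3})$ | $ab^7\cdot ab^3(ab^2)^2(ab)^4(a^2b)^2a^3b\cdot a^7b$ | $\mathsf Y_7+\mathsf Y_3+2\mathsf Y_2+4\mathsf T$ |

Work modulo $\mathcal T$ and apply (13) repeatedly.

1. We have $\mathsf T=[D]\equiv0$. The first two rows then give $\mathsf Y_2\equiv\mathsf Y_3\equiv0$. So all the listed three-strand torus knots have class $\equiv0$.
2. The knots $T_{2,3;3,5}$ and $T_{2,3;4,5}$ give $\mathsf Y_4+\mathsf X\equiv0$ and $\mathsf Y_4\equiv\mathsf X$. Hence $2\mathsf X\equiv0$.
3. The knot $T_{2,3;4,9}$ gives $\mathsf Y_7+\mathsf S\equiv2\mathsf X\equiv0$.
4. The next three rows give $\mathsf H\equiv\mathsf H'\equiv\mathsf G\equiv-\mathsf Y_5$.
5. The last two rows give $\mathsf Y_7\equiv\mathsf Y_5+\mathsf G+\mathsf H'\equiv\mathsf H$.

Therefore $[w_0]=\mathsf S+\mathsf H\equiv\mathsf S+\mathsf Y_7\equiv0$. ∎

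From now on, fix
$$\theta=\frac3{64},\qquad t_0=1-\frac\theta2=\frac{125}{128}.$$

**Lemma 6.** *There is a topologically slice knot $B$ with $\tau(B)=2816$ such that:*

1. *$w_B$ is positive, its first step is $ab^{15}$, and all its exponents are at most $63$;*
2. *$\Upsilon_B(\theta)$ is attained at $\tau(B)-128$.*

*Proof.* By Lemma 5, choose a topologically slice knot $B_0$ with $[B_0]=[w_0]$. Then $\tau(B_0)=11$. At the step boundaries of $w_0$, the pairs $(c_{w_0}(\ell),\ell)$ are
$$(0,0),\ (2,4),\ (3,8),\ (5,11),\ (6,14),\ (9,18),\ (11,22).$$
On these pairs, $\frac34\ell-2c$ takes its maximum value $0$ at $(3,8)$. By (3), $\Upsilon_{B_0}(3/4)$ is attained at $\tau(B_0)-8$.

Writing $\tau_j=\tau(B_j)$, define
$$B_{j+1}=B_j^+\ \#\ -T_{2,4\tau_j+1}\ \#\ (2\tau_j)D .$$
This knot is topologically slice, and $[B_{j+1}]=[B_j^+]$. By (6), its word is positive and $\tau_{j+1}=4\tau_j$. By Lemma 3 and induction, $\Upsilon_{B_j}(3/2^{j+2})$ is attained at $\tau_j-2^{j+3}$.

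Take $B=B_4$. By (6), the first steps of $w_{B_1},\dots,w_{B_4}$ are $ab$, $ab^3$, $ab^7$ and $ab^{15}$. At each stage the largest $b$-exponent changes by $\beta\mapsto2\beta+1$, so it goes from $3$ to $63$. Symmetry gives the same bound for the $a$-exponents. ∎

## 6. Proof of Theorem B

Consider the L-space knots $J_1=T_{84,101}$ and $J_2=T_{2,3;42,85}$, of genera $4150$ and $1764$. The set $\Gamma_{J_1}$ is the semigroup generated by $84,101$, and $\Gamma_{J_2}$ is generated by $84,85,126$. Thus
$$\Gamma_{J_1}=\{0,84,101,168,185,202,252,269,\dots\},\qquad\Gamma_{J_2}=\{0,84,85,126,\dots\}.$$
Their words have the form $ab^{83}\,w_i\,a^{83}b$. The symmetric words $w_1,w_2$ have the following properties.

* The word $w_1$ has $2\cdot4066$ letters and begins with the steps $v\cdot ab^{16}$. Its remaining $b$-exponents are at most $49$, since $\Gamma_{J_1}\supset\{168,185,202\}+84\mathbb Z_{\ge0}$.
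* The word $w_2$ has $2\cdot1680$ letters and its first exponent is $2$. All its exponents are at most $41$, since $\Gamma_{J_2}\supset84+42\mathbb Z_{\ge0}$.

Set $A=J_1\#-J_2$. Then $\tau(A)=2386$, and (8) gives $[A]=[w_1]-[w_2]$.

Put $n=258300$ and $N=n-2386$. Define
$$K_1=A\ \#\ B\ \#\ (N-2816)D,\qquad K_2=A\ \#\ ND .$$
Both knots have $\tau=n$, so $K_i^\pm=(K_i)_{2,4n\pm1}$. Our example is
$$\boxed{L=K_1^+\ \#\ -K_1^-\ \#\ -K_2^+\ \#\ K_2^-.}$$

### 6.1. $L$ is topologically slice and $g_4(L)\le1$

Both $K_1$ and $K_2$ are topologically concordant to $A$. Their corresponding cables are therefore topologically concordant, so $L$ is topologically slice.

Changing one positive crossing turns $K_1^+$ into $K_1^-$. Changing one negative crossing turns $-K_2^+$ into $-K_2^-$. These two changes make $L$ smoothly slice. Hence $L$ bounds an immersed disk with two double points of opposite signs. Tubing these together gives an embedded oriented surface of genus one.

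### 6.2. $\varepsilon(L)=0$

By Proposition 4, it suffices to show that $K_1$ and $K_2$ are admissible.

Let $E=ab^{16}$ and $v'=v\cdot ab^{17}$. By (S2), the classes $[w_2]_\varepsilon$, $[B]_\varepsilon$ and $[D]_\varepsilon$ all lie between $0$ and $[E]_\varepsilon$. Also
$$[vE]_\varepsilon\le[w_1]_\varepsilon\le[v']_\varepsilon .$$
Lemma 1 gives $[vE]=[v]+[E]$ and $[v'E^N]=[v']+N[E]$. Therefore
$$[v]_\varepsilon\le[w_1]_\varepsilon-[E]_\varepsilon\le[K_i]_\varepsilon\le[w_1]_\varepsilon+N[E]_\varepsilon\le[v'E^N]_\varepsilon .$$
Both outer words begin with the five steps of $v$. Since the order is lexicographic, so does $w_{K_i}$. By symmetry, $w_{K_i}$ has an $a$-exponent equal to $66$.

By (S1), $C(w_{K_i})$ is a summand, up to homotopy, of the tensor product of $C(w_1)$, $C(w_2)^*$, copies of $C(ab)$, and possibly $C(w_B)$. Among these factors there is exactly one horizontal arrow longer than $63$.

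Now set $V=0$. By the Künneth formula over $\mathbb F_2[U]$, the homology of the tensor product has exactly one summand $\mathbb F_2[U]/(U^k)$ with $k>63$. So $w_{K_i}$ has no other $a$-exponent of absolute value greater than $63$. Thus both knots are admissible, and $\varepsilon(L)=0$.

### 6.3. Two comparisons over $R$

**Lemma 7.** $V_{2386}(A)=0$.

*Proof.* The map $84i+101j\mapsto84i+85j$, for $i\ge0$ and $0\le j<84$, injects $\Gamma_{J_1}$ into $\Gamma_{J_2}$ without increasing any element. Hence
$$\#\bigl(\Gamma_{J_1}\cap[0,\ell)\bigr)\le\#\bigl(\Gamma_{J_2}\cap[0,\ell)\bigr)\quad\text{for all }\ell .$$
It follows that $V^{2386}I(w_{J_2})\subset I(w_{J_1})$. Lifting multiplication by $V^{2386}$ to the free resolutions gives a nontorsion class in $H_*(C(J_1)\otimes C(J_2)^*)$, in bigrading $(0,-2\cdot2386)$. ∎

Let $J=T_{42,12601}$. It has genus $n$, and
$$w_J=\prod_{i=1}^{41}(a^ib^{42-i})^{300}.$$

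**Lemma 8.** $K_2\to J$.

*Proof.* Since $[K_2]=[w_1]-[w_2]+N[ab]$, we need a local map
$$C(w_1)\otimes C(ab)^{\otimes N}\to C(w_J)\otimes C(w_2).$$
Split $w_J$ at its midpoint as $u\bar u$, and let $w=u\,w_2\,\bar u$. This is a symmetric word with $2g$ letters, where $g=n+1680=N+4066$.

As in (7), $C(w)$ includes locally into $C(w_J)\otimes C(w_2)$: traverse half of the first factor, all of the second, and then the rest of the first. Since $C(w)$ resolves $I(w)$, it suffices to prove that
$$I(w_1)\,(U,V)^N\subset I(w).$$

The left side is generated by the monomials $U^cV^{g-\ell+c}$ with
$$c=c_{w_1}(\ell_1)+k,\qquad \ell=\ell_1+2k,\qquad 0\le\ell_1\le8132,\quad0\le k\le N .$$
Both ideals are symmetric in $U$ and $V$, so we may assume $\ell\le g$. We must show that $c\ge c_w(\ell)$.

Every position of $w_1$ congruent to $0$ or $17$ modulo $84$ carries an $a$. Hence $c\ge\ell/42$. Clearly also $c\ge\ell/2-4066$.

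If $\ell\le12600$, then $c_w(\ell)=\lceil\ell/42\rceil\le c$.

Suppose $12600\le\ell\le g$. The first $300$ steps of $w$ contain $12000$ more $b$'s than $a$'s. Every step $a^\alpha b^\beta$ of $u$ has $\alpha\le21\le\beta$, and $w_2$ contains only $1680$ letters $a$. Among the first $\ell$ letters of $w$, the excess of $b$'s is therefore at least
$$12000-21-1680>8132 .$$
Hence $c_w(\ell)<\ell/2-4066\le c$. ∎

### 6.4. $\Upsilon_L(t_0)\le-1/32$

Write $c_J=c_{w_J}$. Since $c_J(\lambda)\ge\lambda/42$ and $42\theta=2-\frac1{32}$, we have
$$\lambda\theta-2c_J(\lambda)\le-\frac{c_J(\lambda)}{32}\le-\frac1{32}\qquad(1\le\lambda\le2n). \tag{14}$$
In particular, (3) gives $\Upsilon_J(\theta)=-n\theta$.

By Lemma 8, $\Upsilon_{K_2}(\theta)\le-n\theta$. Since $\Upsilon_D(\theta)=-\theta$, this says that $\Upsilon_A(\theta)\le-2386\,\theta$. Lemma 7 and (2) give the reverse inequality. So $\Upsilon_A(\theta)$ is attained at $2386$, and $\Upsilon_{K_2}(\theta)=-n\theta$.

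The value $\Upsilon_D(\theta)$ is attained at $1$. Together with Lemma 6, this shows that $\Upsilon_{K_1}(\theta)$ is attained at $n-128$ and $\Upsilon_{K_2}(\theta)$ is attained at $n$. At $2t_0=2-\theta$, the values are therefore attained at $-(n-128)$ and $-n$, respectively.

Lemma 3 now applies to $K_1$ with $q=4n\pm1$, and to $K_2$ with $q=4n+1$. It gives
$$\Upsilon_{K_1^+}(t_0)-\Upsilon_{K_1^-}(t_0)=-t_0,\qquad \Upsilon_{K_2^+}(t_0)=-n\theta-2nt_0=-2n. \tag{15}$$

For the remaining cable, Lemma 8 and (1) give $\Upsilon_{K_2^-}\le\Upsilon_{J^-}$. The knot $J^-$ is an L-space knot of genus $4n-1$, and the first half of its word is $\psi(w_J)b^{-1}$.

Since $t_0\le1$ and $V_{-s}=V_s+s$, it suffices in (3) to consider step boundaries with $\ell\le4n-1$. The midpoint $\ell=4n-1$ has $c=n$ and contributes $-2n$. Every earlier boundary has the form $\ell=2(2n-\lambda)$ with $1\le\lambda\le2n$. There
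$$c=c_J(2n-\lambda)=n-\lambda+c_J(\lambda),$$
by symmetry of $w_J$. Its contribution is
$$-2c-(2\lambda-1)t_0=-2n+t_0+\lambda\theta-2c_J(\lambda).$$
By (14), all these contributions, including that of the midpoint, are at most $-2n+t_0-\frac1{32}$. Hence
$$\Upsilon_{K_2^-}(t_0)\le-2n+t_0-\frac1{32}. \tag{16}$$

Combining (15) and (16) gives $\Upsilon_L(t_0)\le-1/32$. By (2), $V_0(L)>0$. Therefore $1\le\nu^+(L)\le g_4(L)\le1$, which completes the proof of Theorem B. ∎

## 7. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Let
$$K=L_{p,1}\ \#\ mD .$$
This knot is topologically slice. Taking $p$ parallel copies of a genus-one surface for $L$, joined by $p-1$ bands, shows that $g_4(K)\le p+m$.

Hom's cabling theorem [H1] states that $\varepsilon(L)=0$ implies $\varepsilon(L_{p,q})=\varepsilon(T_{p,q})$. So $\varepsilon(L_{p,1})=0$. Since $m[D]=[T_{2,2m+1}]$, the knot $K$ is $\varepsilon$-equivalent to $T_{2,2m+1}$. In particular $\tau(K)=\nu(K)=m$.

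Put $K'=L_{p,1}\#T_{2,2m+1}$. Since $[K']=[K]$, it remains to show that $\nu^+(K')\ge p+m$.

If $p=1$, Theorem B gives $\Upsilon_{K'}(t_0)<-mt_0$. By (2), $V_m(K')>0$, so $\nu^+(K')\ge m+1$.

Suppose $p\ge2$, and let $\delta=\sigma_1\cdots\sigma_{p-1}$. The closure of $\sigma_1^{2m}\delta$ is $T_{2,2m+1}$. Splicing this closed braid into $L_{p,1}$ takes $p$ oriented bands, the first of which forms the connected sum. Thus $p-1$ bands turn $K'$ into the satellite of $L$ with braid pattern $\delta\sigma_1^{2m}\delta$.

Choose $q\ge2m+2$ coprime to $p$. Inserting $(q-2)(p-1)-2m$ positive generators turns this braid into $\delta^q$. Altogether, we obtain a connected cobordism from $K'$ to $L_{p,q}$ of genus
$$\tfrac12(p-1)(q-1)-m .$$

Since $\nu^+(L)=g_4(L)=1$, the cabling theorem of Wu and Sato [Sa, Corollary 1.4] gives
$$\nu^+(L_{p,q})=p+\tfrac12(p-1)(q-1).$$
By subadditivity of $\nu^+$ [BCG] and the bound $\nu^+\le g_4$, a cobordism changes $\nu^+$ by at most its genus. Hence $\nu^+(K')\ge p+m$. ∎

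*Proof of Corollary C.* Let $\mathcal N$ be the group in the statement. It contains every $L_{p,1}$. Since $\tau(L_{p,1})=0$, the function $\Upsilon_{L_{p,1}}$ vanishes near $0$. On the other hand, (5) gives
$$\Upsilon_{L_{p,1}}(t_0/p)\le\Upsilon_L(t_0)<0 .$$
Choose $p_1<p_2<\cdots$ so that $\Upsilon_{L_{p_j,1}}(t_0/p_k)=0$ whenever $j<k$. The functions $\Upsilon_{L_{p_k,1}}$ are then linearly independent.

Recording slope changes embeds $\Upsilon(\mathcal N)$ in $\bigoplus_{t\in(0,2)}\mathbb Z$. So $\Upsilon(\mathcal N)$ is free abelian of countably infinite rank, and the surjection $\mathcal N\to\Upsilon(\mathcal N)$ splits. Finally, (2) and Theorem B give $V_0(kL)\ge k/64$ for all $k>0$. ∎
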